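\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\ind}{{\rm ind}}
\newcommand{\End}{{\rm End}}
\newcommand{\dist}{{\rm dist}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{example}[theo]{Example}
\newenvironment{pf}{{\it Proof.}}{QED\vspace{3mm}}

\title{Isomorphisms of the Banach $*$-algebras associated with dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the $\ell^1$ crossed products of two actions of ICC groups on compact metrizable spaces are Morita equivalent if and only if the actions are virtually conjugate, and that the $\ell^1$ crossed products of two homeomorphisms are isomorphic if and only if the homeomorphisms are flip conjugate. The actions need not be free or minimal. The isomorphisms are only those of complex algebras and need not respect the norm, the involution or the functions on the space. Both results come from a concentration property of bounded groups in these algebras, which holds for all acting groups. An example shows that such rigidity fails for $\Z^2$.
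\end{abstract}

\section{Introduction}

By a {\em dynamical system} $\Sigma=(G,X)$ we mean an action of a countable group $G$ on a non-empty compact metrizable space $X$. When $G=\Z$ we also write $\Sigma=(X,\sigma)$, where $\sigma$ is the generating homeomorphism. Put $\alpha_g(f)(x)=f(g^{-1}x)$ for $f\in C(X)$. The Banach $*$-algebra $\ell^1(\Sigma)=\ell^1(G,C(X))$ consists of the sums
$$
a=\sum_{g\in G}a_g\delta_g,\qquad a_g\in C(X),\qquad \|a\|=\sum_g\|a_g\|<\infty,
$$
with the rules $\delta_g\delta_h=\delta_{gh}$, $\delta_g^*=\delta_{g^{-1}}$ and $\delta_gf=\alpha_g(f)\delta_g$. Its enveloping C$^*$-algebra is the crossed product $C^*(\Sigma)$.

For $G=\Z$, Kishimoto and Tomiyama \cite{KT} observe that either algebra gives back $\Sigma$ once $C(X)$ and $\delta_{\pm1}$ are marked in it. They call for a study of the properties which separate the two algebras, and they examine irreducible representations from this point of view. Here we ask what is left of $\Sigma$ when nothing is marked. For $C^*(\Sigma)$ much is lost. A Cantor minimal system is remembered only up to strong orbit equivalence \cite{GPS}, so that one C$^*$-algebra arises from systems of all entropies \cite{BH94}. To recover a topologically free homeomorphism up to flip conjugacy one marks $C(X)$ \cite{BT}.

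For $\ell^1(\Sigma)$ the closest result is due to Gardella and Roland \cite{GR}. Extending Wendel's theorem on group algebras, they prove that an {\em isometric} isomorphism forces the actions to be conjugate. Isometric isomorphisms of $L^p$ crossed products had been treated by Choi, Gardella and Thiel \cite{CGT}. Both papers locate $C(X)$ by means of hermitian elements, which are not preserved even by inner automorphisms. Rigidity under arbitrary isomorphisms is known for $\ell^1(\Z)$ \cite{BH53}, for the non-self-adjoint algebras generated by $C(X)$ and $\delta_1$ alone \cite{DK}, and for uniform Roe algebras \cite{BV,BBFKVW}.

To state our results we need three relations between systems $(G,X)$ and $(H,Y)$. They are {\em conjugate} if there are a group isomorphism $\phi:G\to H$ and a homeomorphism $\theta:X\to Y$ with $\theta(gx)=\phi(g)\theta(x)$. They are {\em virtually conjugate} if there are finitely many subgroups $G_i\subset G$, $H_i\subset H$ of finite index and non-empty clopen sets $X_i$, $Y_i$, invariant under $G_i$, $H_i$ respectively, such that $(G_i,X_i)$ is conjugate to $(H_i,Y_i)$ and
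$$
X=\bigsqcup_i\bigsqcup_{g\in G/G_i}gX_i,\qquad Y=\bigsqcup_i\bigsqcup_{h\in H/H_i}hY_i .
$$
Finally $(X,\sigma)$ and $(Y,\tau)$ are {\em flip conjugate} if there are a homeomorphism $\theta:X\to Y$ and a partition $X=X_+\sqcup X_-$ into invariant clopen sets such that $\theta\sigma=\tau^{\pm1}\theta$ on $X_\pm$. A group is ICC if all its non-trivial conjugacy classes are infinite.

We will prove that {\em for arbitrary actions of ICC groups the algebras $\ell^1(\Sigma)$ are Morita equivalent if and only if the actions are virtually conjugate} (Theorem \ref{icc}). When the actions have no finite factors, for instance when the spaces are connected, the algebra therefore determines the group and the action up to conjugacy. For amenable ICC groups we also obtain the classification up to isomorphism of all these algebras (Corollary \ref{iso}). We then return to the setting of \cite{KT} and prove that {\em for arbitrary homeomorphisms $\ell^1(\Sigma)\cong\ell^1(\Sigma')$ as complex algebras if and only if $\Sigma$ and $\Sigma'$ are flip conjugate} (Theorem \ref{flip}). In particular the systems of \cite{BH94} give uncountably many non-isomorphic algebras $\ell^1(\Sigma)$ with one enveloping C$^*$-algebra. Unlike the isometric theorem, these results need a condition on the groups (Example \ref{z2}).

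Section 2 contains the main tool (Proposition \ref{main}): although the image of $\delta_g$ under an isomorphism may be spread out, the unit decomposes into finitely many pieces, each of which stays concentrated when multiplied by these images. Section 3 treats ICC groups. For $G=\Z$ we compare in Section 4 the representations on $\ell^1(\Z)$ studied in \cite{JT}, and in Section 5 we obtain the conjugacy from a Fredholm index. Several ideas come from elsewhere. Lemma \ref{us} identifies the (V$^*$)-sets of Pe{\l}czy\'nski \cite{Pel}, and it plays the role of the uniform approximation lemmas for Roe algebras. The profiles in Section 2 are those of concentration-compactness \cite{Lions}. The proof of Lemma \ref{centre}(3) imitates the argument of Morse and Hedlund \cite{MH} that bounded complexity forces periodicity. That uniformly large Fourier coefficients should force a conjugacy of ICC groups is suggested by Theorem 3.1 of \cite{IPV} on group von Neumann algebras, whose method we do not use.

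\section{Uniformly summable sets}

Unital complex algebras $A$ and $A'$ are {\em Morita equivalent} if $A\cong eM_r(A')e$ for some $r$ and some idempotent $e$ which generates $M_r(A')$ as an ideal. We fix systems $\Sigma=(G,X)$ and $\Sigma'=(H,Y)$ and put
$$
A=\ell^1(\Sigma),\qquad D=M_r(C(Y)),\qquad B=\ell^1(H,D)=M_r(\ell^1(\Sigma')).
$$
We suppose given an idempotent $e\in B$, a finite sum $1=\sum_jc_jec_j'$ in $B$, and an algebra isomorphism $\Phi:A\to eBe$. The case of an isomorphism of $\ell^1(\Sigma)$ onto $\ell^1(\Sigma')$ is $r=1$, $e=1$. Since $A$ has a faithful $*$-representation it is semisimple, and a homomorphism from a Banach algebra onto a semisimple Banach algebra is continuous \cite{Joh}. Hence $\Phi$ and $\Phi^{-1}$ are bounded, say by $M\geq1$. We write $u_g=\Phi(\delta_g)$.

We shall need discontinuous coefficients. Let $\bar D$ be the algebra of all bounded functions $Y\to M_r$, and put
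$$
\bar B=\ell^1(H,\bar D),\qquad E=eB,\qquad \bar E=e\bar B .
$$
Closed balls of $\bar B$ are compact for pointwise convergence of the matrices $b_h(y)$, and left multiplication by a fixed element is continuous on them. For $b\in\bar B$ and $F\subset H$ let $b|F=\sum_{h\in F}b_h\delta_h$ and $\|b\|_\infty=\max_h\|b_h\|$. Since $\|ab\|_\infty\leq\|a\|\|b\|_\infty$, left multiplication by $u_g$ changes each of $\|\xi\|$ and $\|\xi\|_\infty$, for $\xi\in\bar E$, by a factor between $M^{-1}$ and $M$.

A bounded set $\mathcal S\subset\bar B$ is {\em uniformly summable} if for any $\epsilon>0$ there is a finite $F\subset H$ such that $\|b|F^c\|<\epsilon$ for all $b\in\mathcal S$. We use the same term in $A$. Sums and products of two such sets are again uniformly summable.

\begin{lem}\label{us}
A bounded linear map between two algebras of the form $\ell^1(G,M_r(C(X)))$ sends uniformly summable sets to uniformly summable sets. In particular $\{\Phi(f)\ |\ f\in C(X),\ \|f\|\leq1\}$ is uniformly summable.
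\end{lem}
\begin{pf}
It suffices to show that a bounded set $\mathcal S$ is uniformly summable if and only if every bounded operator into $\ell^1$ maps it to a relatively compact set. Every bounded operator from $C(X)$ into $\ell^1$ is weakly compact (VI.7.6 of \cite{DS}), hence compact by Schur's theorem. This gives the `only if' part. If $\mathcal S$ is not uniformly summable, there are $\epsilon>0$, disjoint finite sets $F_n$ and $b^n\in\mathcal S$ with $\|b^n|F_n\|\geq\epsilon$. For $g\in F_n$ choose a functional $\varphi_g$ of norm one which norms $b^n_g$. Then $b\mapsto(\varphi_g(b_g))_g$ is a contraction into $\ell^1(\bigcup_nF_n)$, and the image of $\mathcal S$ is not relatively compact.
\end{pf}

Fix a right-invariant metric $d$ on $H$ whose balls are finite. Two maps $\psi,\psi':G\to H$ are {\em equivalent} if $\sup_td(\psi(t),\psi'(t))<\infty$. The group $G\times H$ acts on the maps, and on their equivalence classes, by
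$$
((g,h)\psi)(t)=\psi(tg)h^{-1}.
$$
We say that $\xi\in\bar E$ {\em follows} $\psi$ if $\{u_g\xi\delta_{\psi(g)}^{-1}\ |\ g\in G\}$ is uniformly summable. The elements which follow $\psi$ form a closed subspace $\bar V_\psi$, which depends only on the class of $\psi$. It is invariant under right multiplication by $\bar D$. By Lemma \ref{us} and the relation $u_g\Phi(f)=\Phi(\alpha_g(f))u_g$ it is also invariant under left multiplication by $\Phi(C(X))$. Moreover
\begin{equation}\label{move}
u_g\bar V_\psi\delta_h^{-1}=\bar V_{(g,h)\psi}.
\end{equation}

\begin{prop}\label{main}
There are non-zero $\xi_1,\ldots,\xi_n\in\bar E$, each following some map $\psi^i:G\to H$, and $\eta_1,\ldots,\eta_n\in\bar B$ such that $e=\sum_i\xi_i\eta_i$.
\end{prop}
\begin{pf}
For $\xi\in\bar E$ put $|\xi|=\sup_g\|u_g\xi\|$, so that $\|\xi\|\leq|\xi|\leq M\|\xi\|$. For an ultrafilter $p$ on $G$ and a map $\psi:G\to H$ define the pointwise limit
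$$
\xi^{p,\psi}=\lim_{k\to p}u_k\xi\delta_{\psi(k)}^{-1}\in\bar E .
$$
The non-zero elements of this form will be called the {\em $p$-profiles} of $\xi$. Call $\psi$ and $\psi'$ {\em $p$-adjacent} if $\psi(k)\psi'(k)^{-1}$ equals a constant $h$ on a member of $p$. Then $\xi^{p,\psi'}=\xi^{p,\psi}\delta_h$ is a {\em translate} of $\xi^{p,\psi}$. If $\psi^1,\ldots,\psi^m$ are pairwise non-adjacent and $F$ is finite, the sets $F\psi^j(k)$ are disjoint for $p$-almost all $k$. Hence
\begin{equation}\label{mass}
\sum_j\|\xi^{p,\psi^j}\|\leq|\xi| .
\end{equation}
In particular, for each $\epsilon>0$ there are up to translation only finitely many $p$-profiles of $\xi$ of norm at least $\epsilon$.

{\em Step 1: loss of mass.} For a bounded family $(b_k)_{k\in G}$ in $\bar B$ let
$$
L_p(b_k)=\inf_F\lim_{k\to p}\|b_k|F^c\|,
$$
where $F$ runs over the finite sets. Then $\|\lim_pb_k\|+L_p(b_k)\leq\lim_p\|b_k\|$, and $L_p(ab_k)\leq\|a\|L_p(b_k)$ for a fixed $a$. Take $b_k=u_k\xi\delta_{\psi(k)}^{-1}$ and call $L=L_p(b_k)$ the {\em loss} of $\xi$ at $(p,\psi)$. Since $b_k=u_{g^{-1}}u_gb_k$ we have $L_p(u_gb_k)\geq L/M$. Thus $\|u_g\xi^{p,\psi}\|+L/M\leq|\xi|$ for every $g$, that is,
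\begin{equation}\label{loss}
|\xi^{p,\psi}|+L/M\leq|\xi| .
\end{equation}
If $L=0$ then $\xi^{p,\psi'}=0$ for all $\psi'$ not adjacent to $\psi$. So we have:

$(*)$ If a $p$-profile $\zeta=\xi^{p,\psi}$ satisfies $|\zeta|=|\xi|$, then the loss at $(p,\psi)$ is zero and every $p$-profile of $\xi$ is a translate of $\zeta$.

{\em Step 2: products of ultrafilters.} Recall the semigroup structure on the ultrafilters, $\lim_{k\to qp}f(k)=\lim_{g\to q}\lim_{k\to p}f(gk)$ (see \cite{HS}). We have
$$
\xi^{qp,\psi}=\lim_{g\to q}u_g\,\xi^{p,\psi(g\,\cdot)}.
$$
If this is non-zero, the norms of $\xi^{p,\psi(g\,\cdot)}$ are bounded below for $q$-almost all $g$. By (\ref{mass}) these elements are then, for $q$-almost all $g$, translates of one $p$-profile of $\xi$. Hence every $qp$-profile of $\xi$ is a $q$-profile of a $p$-profile of $\xi$.

{\em Step 3: a minimal ultrafilter.} From now on let $p$ belong to a minimal left ideal of this semigroup. We claim that every $p$-profile of $e$ follows some map.

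Let $\mathcal P$ be the set of $p$-profiles of $e$ modulo translation. Let $q$ be any ultrafilter. By minimality there is a $q'$ with $q'qp=p$. By Step 2 we can choose, for each $\zeta\in\mathcal P$, an element $\kappa(\zeta)\in\mathcal P$ and a $q$-profile $\zeta^\dagger$ of $\kappa(\zeta)$ such that $\zeta$ is a $q'$-profile of $\zeta^\dagger$. By (\ref{loss}),
$$
|\zeta|\leq|\zeta^\dagger|\leq|\kappa(\zeta)| .
$$
Hence by (\ref{mass}) each sequence $\zeta,\kappa(\zeta),\kappa^2(\zeta),\ldots$ is eventually periodic. If $\zeta$ is periodic, both inequalities are equalities, and $(*)$ applied twice shows that $\zeta$ is the only preimage of $\kappa(\zeta)$. So a non-periodic element is never mapped to a periodic one, and all the elements of $\mathcal P$ are periodic. By $(*)$ it follows that for each $p$-profile $\zeta$ of $e$ there is a map $\psi_q$ such that the loss of $\zeta$ at $(q,\psi_q)$ is zero.

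Let $\psi(g)$ be a point where $h\mapsto\|(u_g\zeta)_h\|$ is largest. The maximum is at least $\|\zeta\|_\infty/M$, so $\psi$ is $q$-adjacent to $\psi_q$. Thus the loss of $\zeta$ at $(q,\psi)$ is zero for every $q$. If $\zeta$ did not follow $\psi$, then for some $\epsilon>0$ the sets
$$
\{g\ |\ \|(u_g\zeta\delta_{\psi(g)}^{-1})|F^c\|\geq\epsilon\},\qquad F\ \mbox{finite},
$$
would all be non-empty. They would belong to an ultrafilter $q$, at which the loss would be at least $\epsilon$. This proves the claim.

{\em Step 4: the profiles generate.} Choose one map $\psi^j$ from each $p$-adjacency class for which $\zeta_j=e^{p,\psi^j}$ is non-zero, and let $\omega_j=\lim_{k\to p}\delta_{\psi^j(k)}u_{k^{-1}}$. Then $\sum_j\|\zeta_j\|\leq M$ and $\|\omega_j\|\leq M$. We show that $e=\sum_j\zeta_j\omega_j$. Fix $t\in H$ and $y\in Y$. Since $e=u_ku_{k^{-1}}$,
$$
e_t(y)=\sum_{h\in H}(u_k)_h(y)\,(u_{k^{-1}})_{h^{-1}t}(h^{-1}y).
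$$
The term with $h=s\psi^j(k)$ converges along $p$ to $(\zeta_j)_s(y)(\omega_j)_{s^{-1}t}(s^{-1}y)$. Given $\epsilon>0$, let $\Omega$ be the finite set of pairs $(j,s)$ with $\|(\zeta_j)_s(y)\|\geq\epsilon$. For $p$-almost all $k$, the points $s\psi^j(k)$ with $(j,s)\in\Omega$ are distinct, and every other $h$ satisfies $\|(u_k)_h(y)\|<\epsilon$. Indeed, a choice of exceptions $h(k)$ would give a $p$-profile $e^{p,h}$ with $\|(e^{p,h})_1(y)\|\geq\epsilon$, and then $h(k)=s\psi^j(k)$ almost everywhere for some $(j,s)\in\Omega$. So the terms not indexed by $\Omega$ contribute at most $\epsilon M$. Letting $k\to p$ and then $\epsilon\to0$ gives the formula.

A finite partial sum $c=\sum_{j\leq n}\zeta_j\omega_je$ is therefore invertible in $e\bar Be$. Take $\xi_j=\zeta_j$ and $\eta_j=\omega_jc^{-1}$.
\end{pf}

The maps which can be followed are severely restricted. For $\psi:G\to H$ and $k\in G$ we write $\psi_k=(k,\psi(k))\psi$, that is, $\psi_k(t)=\psi(tk)\psi(k)^{-1}$.

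\begin{lem}\label{centre}
Suppose that a non-zero $\xi\in\bar E$ follows $\psi$.
\begin{enumerate}
\item The sets $S(t)=\{\psi_k(t)\ |\ k\in G\}$ are finite, of cardinality bounded independently of $t$.
\item $H=F\psi(G)$ for some finite set $F$.
\item There are $R>0$ and finitely many maps $G\to H$ such that every $\psi_k$ is uniformly within distance $R$ of one of them.
\end{enumerate}
\end{lem}
\begin{pf}
Put $b_g=u_g\xi\delta_{\psi(g)}^{-1}$ and $c=\|\xi\|_\infty/M$. Then $\|b_g\|\leq M\|\xi\|$ and $\|b_g\|_\infty\geq c$.

(1) Choose a finite $F$ with $\|b_g|F^c\|<c/2M$ for all $g$, and let $h=\psi_k(t)$. The element $u_tb_k=b_{tk}\delta_h$ has a coefficient of norm at least $c$ at a point of $Fh$. Hence $u_t(b_k|F)$ has one of norm at least $c/2$ there, and $u_t$ has one of norm at least $c/(2M\|\xi\|)$ at a point of $FhF^{-1}$. As $\|u_t\|\leq M$, the number of such coefficients of $u_t$ is bounded independently of $t$.

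(2) For $h\in H$ let $a^j=\Phi^{-1}(ec_j'\delta_he)$, whose norm is bounded independently of $h$. Then
$$
\delta_h\xi=\sum_jc_j\Phi(a^j)\xi=\sum_j\sum_gc_j\Phi(a^j_g)b_g\delta_{\psi(g)} .
$$
The elements $c_j\Phi(f)b_g$ with $\|f\|\leq1$ form a uniformly summable set. So there is a finite $F$, independent of $h$, such that the part of $\delta_h\xi$ outside $F\psi(G)$ has norm less than $\|\xi\|_\infty$. If $\xi$ has its largest coefficient at $s$, it follows that $hs\in F\psi(G)$ for all $h$.

(3) By (1) there is a largest integer $m$ such that, for every $R'$, some $S(s)$ contains $m$ points at mutual distances greater than $R'$. Choose $R$ such that no $S(s)$ contains $m+1$ points at mutual distances greater than $R$.

Let $K\subset G$ be finite and let $l$ bound $d(h,1)$ for $h\in S(t)$, $t\in K$. Choose $s,k_1,\ldots,k_m$ such that the points $\psi_{k_i}(s)$ are at mutual distances greater than $2l+2R$. For any $k\in G$ there is an $i$ with $d(\psi_k(s),\psi_{k_i}(s))\leq R$. Let $t\in K$. The identity
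$$
\psi_k(ts)=\psi_{sk}(t)\psi_k(s)
$$
shows that passing from $s$ to $ts$ moves each of these points by at most $l$. Hence the points $\psi_{k_j}(ts)$ are more than $R$ apart, and $\psi_k(ts)$ is more than $R$ away from those with $j\neq i$. By the choice of $R$ it is within $R$ of $\psi_{k_i}(ts)$. With $b=\psi_k(s)\psi_{k_i}(s)^{-1}$, which satisfies $d(b,1)\leq R$, this reads
$$
d\big(\psi_{sk}(t),\psi_{sk_i}(t)b^{-1}\big)\leq R,\qquad t\in K.
$$
Since $sk$ is an arbitrary element of $G$, the assertion holds on $K$ with the maps $\psi_{sk_i}(\cdot)b^{-1}$. Their number does not depend on $K$, and their values at $t$ lie in a finite set which does not depend on $K$. Let $K$ increase to $G$ and pass to pointwise limits along a subsequence.
\end{pf}

\begin{lem}\label{separate}
Let $\xi_j$ follow $\psi^j$ for $j=1,\ldots,m$. Suppose that for every $R$ there is a $g\in G$ such that the points $\psi^j(g)$ are at mutual distances greater than $R$. Then for any $\xi\in E$
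$$
\sum_j\|\xi_j\|\leq M^2\Big\|\sum_j\xi_j\Big\|,\qquad \dist(\xi_j,E)\leq M^2\Big\|\xi-\sum_i\xi_i\Big\| .
$$
\end{lem}
\begin{pf}
Given $\epsilon>0$ we can find $g$ and disjoint finite sets $F_j=F\psi^j(g)$ such that $\|(u_g\xi_j)|F_j^c\|<\epsilon$. Then $\sum_j\|u_g\xi_j\|\leq\|u_g\sum_j\xi_j\|+2m\epsilon$, which gives the first inequality. We also have
$$
\|u_g\xi_j-(u_g\xi)|F_j\|\leq m\epsilon+M\Big\|\xi-\sum_i\xi_i\Big\| .
$$
Since $u_{g^{-1}}((u_g\xi)|F_j)\in E$, the second inequality follows.
\end{pf}

\section{Virtual conjugacy}

In this section $H$ is ICC and $G$ has no finite normal subgroup other than $\{1\}$. This condition on $G$ holds if $G$ is ICC or torsion-free. We regard $G$ and $H$ as subgroups of $G\times H$.

\begin{lem}\label{hom}
Let $\iota$ be the class of a map $\psi$ which is followed by a non-zero element. Then $H$ acts freely on the $G\times H$-orbit of $\iota$, with finitely many orbits. The stabilizer of $\iota$ is the graph of a homomorphism $\phi_\iota$ from a finite index subgroup $G_\iota\subset G$ onto a finite index subgroup $H_\iota\subset H$, and $d(\psi(g),\phi_\iota(g))$ is bounded on $G_\iota$.
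\end{lem}
\begin{pf}
If $h\in H$ fixes $\iota$, then $\{\psi(t)h\psi(t)^{-1}\ |\ t\in G\}$ is finite. By Lemma \ref{centre}(2) the conjugacy class of $h$ is finite, so $h=1$. By (\ref{move}) the same argument applies to every class in the orbit.

By Lemma \ref{centre}(3) the classes of the $\psi_k$ are finite in number, and they meet every $H$-orbit. Hence the stabilizer of $\iota$ is the graph of a homomorphism $\phi_\iota$ defined on a subgroup $G_\iota$ of finite index. For $k\in G_\iota$ the class of $\psi_k$ is $(1,\psi(k)\phi_\iota(k)^{-1})\iota$. By freeness $\psi(k)\phi_\iota(k)^{-1}$ takes only finitely many values. Finally, $d(\psi(tg),\psi(g))$ is bounded in $g$ for each $t$ by Lemma \ref{centre}(1). Letting $t$ run over representatives of $G/G_\iota$ and using Lemma \ref{centre}(2), we see that finitely many cosets of $H_\iota$ cover $H$.
\end{pf}

Let $I$ be the union of the $G\times H$-orbits of the classes of $\psi^1,\ldots,\psi^n$ in Proposition \ref{main}. For $\iota\in I$ put $V_\iota=\bar V_\iota\cap E$.

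\begin{lem}\label{sum}
Every $\xi\in E$ is uniquely a sum $\sum_\iota\xi_\iota$ with $\xi_\iota\in V_\iota$ and $\sum_\iota\|\xi_\iota\|<\infty$, and then $\sum_\iota\|\xi_\iota\|\leq M^2\|\xi\|$. If $V_\iota\neq0$ then $\phi_\iota$ is injective.
\end{lem}
\begin{pf}
The expansion $\xi=\sum_i\sum_h\xi_i(\eta_i\xi)_h\delta_h$ converges absolutely, and each term belongs to some $\bar V_\iota$. So the first assertion will follow from Lemma \ref{separate} once we check its hypothesis for a finite set $I_0\subset I$.

Let $G_0=\bigcap_{\iota\in I_0}G_\iota$, which has finite index. For distinct $\iota,\iota'\in I_0$ the map $g\mapsto\phi_\iota(g)\phi_{\iota'}(g)^{-1}$ takes infinitely many values on $G_0$. Otherwise representatives of $\iota$ and $\iota'$ would be at bounded distance on $G_0$, and hence on $G$ by Lemma \ref{centre}(1). The level sets of this map are thus cosets of a subgroup of infinite index in $G_0$, namely the subgroup on which $\phi_\iota=\phi_{\iota'}$. A group is not a finite union of cosets of subgroups of infinite index \cite{Neu}. Hence some $g\in G_0$ makes all the points $\phi_\iota(g)$, $\iota\in I_0$, as far apart as we like. By Lemma \ref{hom} this is the required hypothesis.

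Let $0\neq\xi\in V_\iota$ and $N=\ker\phi_\iota$. Then $\{u_g\xi\ |\ g\in N\}$ is uniformly summable. There is a $j$ such that $a=\Phi^{-1}(\xi c_je)$ is non-zero. By Lemma \ref{us} applied to $b\mapsto\Phi^{-1}(ebc_je)$, the set $\{\delta_ga\ |\ g\in N\}$ is uniformly summable. So $N$ is finite. As $N$ is normal in $G_\iota$, its conjugates in $G$ form a finite conjugation-invariant set of elements of finite order. Such a set generates a finite normal subgroup (Dicman's lemma, 14.5.7 of \cite{Rob}). Hence $N=\{1\}$.
\end{pf}

\begin{theo}\label{icc}
Let $\Sigma=(G,X)$ and $\Sigma'=(H,Y)$ be dynamical systems, where $H$ is ICC and $G$ has no non-trivial finite normal subgroup. Then $\ell^1(\Sigma)$ and $\ell^1(\Sigma')$ are Morita equivalent if and only if $\Sigma$ and $\Sigma'$ are virtually conjugate.
\end{theo}
\begin{pf}
Suppose that $X=\bigsqcup_i\bigsqcup_{g\in G/G_i}gX_i$ as in the definition of virtual conjugacy. The elements $\delta_s\chi_{X_i}\delta_t^{-1}$, with $s,t$ coset representatives, are matrix units, and $\chi_{X_i}A\chi_{X_i}=\ell^1(G_i,C(X_i))$. Hence
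\begin{equation}\label{matrix}
\ell^1(\Sigma)\cong\bigoplus_iM_{[G:G_i]}\big(\ell^1(G_i,C(X_i))\big).
\end{equation}
This proves the `if' part.

For the converse let $\Phi$ be as in Section 2, and remove from $I$ the classes with $V_\iota=0$. By Lemmas \ref{hom} and \ref{sum}, each of $G$ and $H$ acts freely on $I$ with finitely many orbits, and $E$ is the $\ell^1$-sum of the $V_\iota$ up to an equivalent norm. We regard $E$ as an $A$-$B$-bimodule through $\Phi$. Each $V_\iota$ is a $C(X)$-$D$-bimodule.

Both actions on $E$ are faithful, because $e\in E$ and $1=\sum_jc_jec_j'$. A $B$-linear map $T$ on $E$ is left multiplication by $T(e)\in eBe$. An $A$-linear map $T$ is right multiplication by $\sum_jc_jT(ec_j')$, since $\xi=\sum_j(\xi c_je)(ec_j')$ for $\xi\in E$.

Suppose that $a\in A$ preserves every $V_\iota$. For $v\in V_\iota$ the terms $\Phi(a_g)u_gv$ lie in the different summands $V_{g\iota}$, so they vanish for $g\neq1$. Hence $a\in C(X)$. In the same way an element of $B$ which preserves every $V_\iota$ belongs to $D$.

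The projection of $E$ onto $\bigoplus_{h\in H}V_{h\iota}$ is $B$-linear and preserves every summand. So it is given by the characteristic function of a non-empty clopen set $X_\iota\subset X$. The sets $X_\iota$, one for each $H$-orbit in $I$, form a partition of $X$, and $gX_\iota=X_{g\iota}$. In particular the stabilizer of $X_\iota$ is $G_\iota$. A bounded $D$-linear map $T$ on $V_\iota$ extends to a bounded $B$-linear map on $E$, by $v\delta_h\mapsto T(v)\delta_h$ and by zero on the other $H$-orbits. Hence the left action gives an isomorphism
$$
C(X_\iota)\cong\End_D(V_\iota),
$$
where $\End$ denotes the bounded endomorphisms.

Similarly the projection onto $\bigoplus_{g\in G}V_{g\iota}$ is given by an idempotent of $D$. It commutes with the right action of $D$, so it is the characteristic function of a clopen set $Y_\iota\subset Y$. The sets $Y_\iota$, one for each $G$-orbit, form a partition of $Y$, we have $hY_\iota=Y_{h\iota}$, and the stabilizer of $Y_\iota$ is $H_\iota$. Extending maps by $u_gv\mapsto u_gT(v)$, we find that $\End_{C(X)}(V_\iota)$ is exactly the right action of $M_r(C(Y_\iota))$, which is faithful.

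Now $C(X_\iota)$ is commutative and commutes with $D$ on $V_\iota$. So it acts by central elements of $M_r(C(Y_\iota))$. Conversely the centre $C(Y_\iota)$ acts by $D$-linear maps, hence by elements of $C(X_\iota)$. Thus the two algebras coincide on $V_\iota$, and there is a homeomorphism $\theta:X_\iota\to Y_\iota$ such that
$$
\Phi(f\circ\theta)v=vf,\qquad f\in C(Y_\iota),\ v\in V_\iota .
$$
For $g\in G_\iota$ and $h=\phi_\iota(g)$ the map $v\mapsto u_gv\delta_h^{-1}$ is a bijection of $V_\iota$. Applying it to the last equality gives $\alpha_g(f\circ\theta)=\alpha_h(f)\circ\theta$. So $\theta$ and $\phi_\iota$ form a conjugacy of $(G_\iota,X_\iota)$ with $(H_\iota,Y_\iota)$. Taking one $\iota$ from each $G\times H$-orbit we obtain a virtual conjugacy.
\end{pf}

We say that $(G,X)$ has {\em no finite factors} if no clopen set other than $\emptyset$ and $X$ has a finite orbit. This holds for every action on a connected space and for the Bernoulli shifts of infinite groups.

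\begin{cor}\label{iso}
Let $\Sigma$ and $\Sigma'$ be as in Theorem \ref{icc}.
\begin{enumerate}
\item If neither system has finite factors, then $\ell^1(\Sigma)\cong\ell^1(\Sigma')$ as algebras if and only if $\Sigma$ and $\Sigma'$ are conjugate.
\item If $H$ is amenable, then $\ell^1(\Sigma)\cong\ell^1(\Sigma')$ as algebras if and only if there is a virtual conjugacy with $[G:G_i]=[H:H_i]$ for all $i$.
\end{enumerate}
\end{cor}
\begin{pf}
In (1) a virtual conjugacy is a conjugacy. The `if' part of (2) follows from (\ref{matrix}). For the converse we use the proof of the theorem with $r=1$ and $e=1$. Fix $\iota$, put $V=V_\iota$ and $P=\Phi(\chi_{X_\iota})$, and take an $H$-invariant probability measure $\mu$ on $HY_\iota$. Then ${\rm tr}(b)=\int b_1d\mu$ is a trace on $B$. Both $\Phi(\chi_{GX_\iota})$ and $\chi_{HY_\iota}$ give the projection onto the summands in the $G\times H$-orbit of $\iota$, so they are equal. This element has trace one and is the sum of $[G:G_\iota]$ idempotents similar to $P$. Hence ${\rm tr}(P)=1/[G:G_\iota]$.

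On the other hand $PB=\bigoplus_hV\delta_h$, so $P=\sum_hv_h\delta_h$ with $v_h\in V$ and $\sum_h\|v_h\|<\infty$. Taking the $V$-component of $v=Pv$ we get $v=\sum_hv_h(\delta_hv)_1$ for $v\in V$. A finite partial sum of this series is an invertible endomorphism of $V$ which factors through some $C(Y)^l$. Thus $V\cong P_0C(Y)^l$ for an idempotent matrix $P_0$ over $C(Y)$. Since $\End_{C(Y)}(V)=C(Y_\iota)$, the rank of $P_0$ is $\chi_{Y_\iota}$. It follows that $PB\cong P_0B^l$ as right $B$-modules, and so ${\rm tr}(P)=\mu(Y_\iota)=1/[H:H_\iota]$.
\end{pf}

\section{Irreducible representations}

From now on $G=H=\Z$, $\Sigma=(X,\sigma)$ and $\Sigma'=(Y,\tau)$, and $\Phi$ is an isomorphism of $A=\ell^1(\Sigma)$ onto $B=\ell^1(\Sigma')$. Let $(\be_k)$ be the standard basis of $\ell^1=\ell^1(\Z)$ and let $S\be_k=\be_{k+1}$. For $x\in X$ define a contractive representation of $A$ on $\ell^1$ by
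$$
\pi_x(f)\be_k=f(\sigma^kx)\be_k,\qquad \pi_x(\delta_1)=S,
$$
and define $\pi_y$ on $B$ likewise for $y\in Y$. For aperiodic points these are the algebraically irreducible representations of \cite{JT}; we use them at periodic points too. The map $x\mapsto\pi_x(a)$ is strongly continuous, and $S^k\pi_{\sigma^kx}(a)=\pi_x(a)S^k$.

A bounded operator $U$ with $U\pi_{x'}(a)=\pi_x(a)U$ for all $a$ is the convolution by $U\be_0$, and $U\be_0$ is supported on $\{k\ |\ \sigma^kx=x'\}$. Since $\T$ is connected, the only idempotent convolution operators are $0$ and $1$.

Put $\rho_y=\pi_y\circ\Phi$ and $\rho_x=\pi_x\circ\Phi^{-1}$. A {\em link} is a triple $(x,y,T)$, where $T$ is an invertible bounded operator on $\ell^1$ such that $T\pi_x(a)=\rho_y(a)T$ for all $a\in A$. We say that links $(x_n,y_n,T_n)$ {\em converge} to $(x,y,T)$ if $x_n\to x$, $y_n\to y$, and both $T_n\to T$ and $T_n^{-1}\to T^{-1}$ strongly. The limit is then a link. The aim of this section is to produce links.

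Call $v\in\ell^1$ an {\em $x$-eigenvector} of $\rho_y$ if $\rho_y(f)v=f(x)v$ for all $f\in C(X)$. For such a $v$ the formula $T_v\be_k=\rho_y(\delta_k)v$ defines an operator with
$$
\|T_v\|\leq M\|v\|,\qquad T_v\pi_x(a)=\rho_y(a)T_v .
$$
Let $f_n\in C(X)$, $0\leq f_n\leq1$, decrease to the characteristic function of $\{x\}$. For each $v\in\ell^1$ the sequence $\rho_y(f_n)v$ is weakly Cauchy, so it converges in norm by Schur's theorem, and the limit does not depend on the choice of $(f_n)$. The strong limit $P_y(x)$ of $\rho_y(f_n)$ is an idempotent onto the space of $x$-eigenvectors. These idempotents are mutually orthogonal, and
$$
\rho_y(\delta_k)P_y(x)\rho_y(\delta_{-k})=P_y(\sigma^kx),\qquad P_y(x)S^j=S^jP_{\tau^jy}(x).
$$
We define $P_x(y)$ from $\rho_x$ in the same way. By Lemma \ref{us} all the vectors $P_y(x)\be_0$ and $P_x(y)\be_0$ lie in one compact set $\K\subset\ell^1$. If $v$ is an $x$-eigenvector of $\rho_y$, then $T_v\rho_x(f)=\pi_y(f)T_v$ for $f\in C(Y)$, and hence
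\begin{equation}\label{int}
T_vP_x(y')=\chi_{\{k\,|\,\tau^ky=y'\}}T_v,\qquad y'\in Y.
\end{equation}

For $m\geq1$ let $R_m=\ell^1(m\Z)$, which we identify with the algebra of absolutely convergent Fourier series on $\T$. Then $\ell^1$ is a free $R_m$-module with basis $\be_0,\ldots,\be_{m-1}$, and the bounded operators commuting with $S^m$ form the algebra $M_m(R_m)$.

\begin{lem}\label{match}
For each $x\in X$ there is a $y\in Y$ with $\|P_y(x)\be_0\|\geq1/2$. If $P_y(x)\neq0$, then $x$ and $y$ have the same period, finite or infinite.
\end{lem}
\begin{pf}
Let $v$ be a non-zero $x$-eigenvector of $\rho_y$. The range of $T_v$ is non-zero and invariant under $S^{\pm1}$, so (\ref{int}) with $y'=y$ shows that $P_x(y)\neq0$. By symmetry, $P_y(x)\neq0$ if and only if $P_x(y)\neq0$.

Fix $x$. Every bounded operator from $C(Y)$ into $\ell^1$ is compact, so the bounded abelian group $\rho_x(C(Y,\T))$ has relatively compact orbits. Its strong closure is then a compact abelian group and has a joint eigenvector. The eigenvalue is a character of $C(Y)$. Hence $P_x(y)\neq0$, and so $P_y(x)\neq0$, for some $y$. As $\|P_y(x)\|\geq1$, we have $\|P_y(x)\be_j\|\geq1/2$ for some $j$, and we replace $y$ by $\tau^jy$.

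If $y$ has period $m$ and $P_y(x)\neq0$, the distinct points $\sigma^kx$ give non-zero orthogonal idempotents $P_y(\sigma^kx)$ in $M_m(R_m)$. So the period of $x$ is at most $m$. The last statement follows by symmetry.
\end{pf}

\begin{prop}\label{links}
If $x_n\to x$ in $X$, then after passing to a subsequence there are links $(x_n,y_n,T_n)$ which converge. In particular every point of $X$, and by symmetry every point of $Y$, occurs in a link.
\end{prop}
\begin{pf}
Choose $y_n$ for $x_n$ by Lemma \ref{match}, and let $m_n$ be their common period. We may suppose that $y_n\to y$, and that either $m_n\to\infty$ (the value $\infty$ being allowed) or $m_n$ is a finite constant $m$.

Suppose that $m_n\to\infty$. Since $\K$ is compact we may assume that $v_n=P_{y_n}(x_n)\be_0$ converges to some $v\neq0$. Fix $i$ with $v(i)\neq0$. We may assume that $w_n=P_{x_n}(\tau^iy_n)\be_0$ converges too. Let $T_n=T_{v_n}$, and let $T_n'$ be the operator defined in the same way from $w_n$, so that $T_n'\pi_{\tau^iy_n}(b)=\rho_{x_n}(b)T_n'$. Both sequences converge strongly.

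The product $T_nT_n'$ intertwines $\pi_{\tau^iy_n}$ with $\pi_{y_n}$, so it is the convolution by $T_nw_n$. By (\ref{int}) this vector is the restriction of $v_n$ to $i+m_n\Z$ (to $\{i\}$ if $m_n=\infty$). Hence $T_nT_n'\to v(i)S^i$ in norm. For large $n$ the operator $U_n=T_n'(T_nT_n')^{-1}$ is therefore a right inverse of $T_n$. Then $U_nT_n$ is a non-zero idempotent commuting with $\pi_{x_n}(A)$, so it equals $1$. Thus $T_n^{-1}=U_n$, and this sequence converges strongly. The two strong limits are inverse to each other.

Suppose now that $m_n=m$. Put $P_n=P_{y_n}(x_n)$ and $W_n=\rho_{y_n}(\delta_1)$, which belong to $M_m(R_m)$. Then $W_n\to W=\rho_y(\delta_1)$ in norm. Since $P_n\be_j\in S^j\K$, we may assume that $P_n\to P$ in norm. The $m$ idempotents $W_n^kP_nW_n^{-k}$, $0\leq k<m$, are non-zero and orthogonal. As matrix functions on $\T$ they therefore have rank one everywhere and sum to $1$. The same is true of their limits $W^kPW^{-k}$.

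A complex line bundle over $\T$ is trivial. Approximating a nowhere vanishing section of the range of $P$ by trigonometric polynomials and applying $P$, we obtain $v\in P\ell^1$ which vanishes nowhere as a function from $\T$ to $\C^m$. Let $v_n=P_nv$, and let $V_n\in M_m(R_m)$ be the matrix with columns $W_n^kv_n$, $0\leq k<m$. Then $V_n$ converges in norm to the matrix with columns $W^kv$. This matrix is invertible at each point of $\T$, hence invertible in $M_m(R_m)$ by Wiener's lemma. So $V_n$ is invertible for large $n$, and $V_n^{-1}$ converges in norm.

Since $\rho_{y_n}(f)=\sum_{k=0}^{m-1}f(\sigma^kx_n)P_{y_n}(\sigma^kx_n)$, the operator $W_n^m$ commutes with $\rho_{y_n}(A)=\pi_{y_n}(B)$. Hence it belongs to $R_m$. By the Beurling--Helson theorem \cite{BH53}, an invertible element of $\ell^1(\Z)$ whose positive and negative powers are bounded is a unimodular multiple of a point mass. So $W_n^m=\gamma_nS^{l_nm}$ with $|\gamma_n|=1$ and $l_n\in\Z$. It follows that $T_{v_n}=V_nJ_n$, where
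$$
J_n\be_{k+jm}=\gamma_n^j\be_{k+jl_nm},\qquad 0\leq k<m,\ j\in\Z .
$$
The range of $T_{v_n}$ contains $\pi_{y_n}(B)v_n$, and in particular $S^mv_n=V_n\be_m$. Thus $\be_m$ is in the range of $J_n$, which forces $l_n=\pm1$. So $J_n$ is a surjective isometry. Along a subsequence on which $l_n$ is constant and $\gamma_n$ converges, $J_n$ and $J_n^{-1}$ converge strongly. Hence the links $(x_n,y_n,T_{v_n})$ converge.
\end{pf}

\section{Flip conjugacy}

A link relates two orbits but does not yet single out a point of the second. We shall do this with an index, whose existence follows from Section 2. We write $[t]$ for the integer part of $t\in\R$.

\begin{lem}\label{slope}
There are a finite set $\Lambda\subset\R\setminus\{0\}$ and partitions $(X_\lambda)_{\lambda\in\Lambda}$ of $X$ and $(Y_\lambda)_{\lambda\in\Lambda}$ of $Y$ into invariant clopen sets such that $\Phi(\chi_{X_\lambda})=\chi_{Y_\lambda}$ and $\chi_{Y_\lambda}$ follows $k\mapsto[\lambda k]$.
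\end{lem}
\begin{pf}
Let $\psi$ be followed by a non-zero element. By Lemma \ref{centre}(1) each $\psi_k$ is equivalent to $\psi$. By Lemma \ref{centre}(3) it follows that $\psi(t+k)-\psi(k)-\psi(t)$ is bounded in $(t,k)$. Hence $\lambda=\lim_k\psi(k)/k$ exists and $\psi(k)-\lambda k$ is bounded.

Write $\bar V_\lambda$ for the space of elements which follow $k\mapsto[\lambda k]$. The class of this map is fixed by $\Z\times\Z$. So $\bar V_\lambda$ is invariant under right multiplication by $\bar B$ and under left multiplication by $\Phi(A)=B$. By Proposition \ref{main} we have $1=\sum_{\lambda\in\Lambda}z_\lambda$ for a finite set $\Lambda$, with $0\neq z_\lambda\in\bar V_\lambda$. By Lemma \ref{separate} the sum of the $\bar V_\lambda$ is direct and $z_\lambda\in B$. Comparing components in $\sum_\lambda bz_\lambda=\sum_\lambda z_\lambda b$, and noting that $z_\lambda z_{\lambda'}\in\bar V_\lambda\cap\bar V_{\lambda'}$, we see that the $z_\lambda$ are orthogonal central idempotents.

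A central idempotent of $B$ is mapped to $0$ or $1$ by each $\pi_y$, so it is the characteristic function of an invariant clopen set. The same holds in $A$. This gives the two partitions. If $0\in\Lambda$, then $\{\delta_k\Phi^{-1}(z_0)\ |\ k\in\Z\}$ would be uniformly summable by Lemma \ref{us}, which is impossible.
\end{pf}

\begin{theo}\label{flip}
Let $\Sigma=(X,\sigma)$ and $\Sigma'=(Y,\tau)$ be arbitrary homeomorphisms of compact metrizable spaces. Then $\ell^1(\Sigma)$ and $\ell^1(\Sigma')$ are isomorphic as complex algebras if and only if $\Sigma$ and $\Sigma'$ are flip conjugate. In this case they are $*$-isomorphic.
\end{theo}
\begin{pf}
A partition into invariant clopen sets decomposes $\ell^1(\Sigma)$ as a direct sum, and $\sum_kb_k\delta_k\mapsto\sum_kb_k\delta_{-k}$ is an isometric $*$-isomorphism from the algebra of $(Y,\tau)$ onto that of $(Y,\tau^{-1})$. So flip conjugate systems have $*$-isomorphic algebras.

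For the converse we treat each piece in Lemma \ref{slope} separately, and we replace $\tau$ by $\tau^{-1}$ on it if $\lambda<0$. Thus we may suppose that the elements $b^k=\Phi(\delta_k)\delta_{-[\lambda k]}$ form a uniformly summable set for some $\lambda>0$. We have to find a homeomorphism $\theta$ with $\theta\sigma=\tau\theta$.

Let $Q$ be the projection of $\ell^1$ onto the coordinates $k\geq0$. If $T$ is invertible and the commutator $[T,Q]$ is compact, then $QTQ$ is a Fredholm operator on $Q\ell^1$. We denote the negative of its index by $\ind(T)$. This number is additive under products, and $\ind(S)=1$. An invertible convolution operator is $S^w$ times the exponential of a convolution operator, where $w$ is the winding number of its Fourier transform, so its index is $w$. In particular an invertible element of $R_m$ has index in $m\Z$. From the description of intertwiners in Section 4 it follows that
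\begin{equation}\label{wind}
\sigma^{\ind(U)}x=x'\quad\mbox{if $U$ is invertible and $U\pi_{x'}(a)=\pi_x(a)U$ for all $a$},
\end{equation}
and likewise on $Y$.

For a link $(x,y,T)$ we have $T\be_k=\pi_y(b^k)S^{[\lambda k]}T\be_0$. Hence for any $\epsilon>0$ there is an $R$ such that $T\be_k$ has mass less than $\epsilon$ outside $[\lambda k-R,\lambda k+R]$ for all $k$. The same $R$ works for all links with $T\be_0$ in a given compact set. Since $\lambda>0$, it follows that $\|[T,Q]\be_k\|\to0$ as $|k|\to\infty$, uniformly for these links. The norm of an operator on $\ell^1$ is the supremum of the norms of its columns. Therefore $[T,Q]$ is compact and $\ind(T)$ is defined. Moreover $[T_n,Q]\to[T,Q]$ in norm whenever links $(x_n,y_n,T_n)$ converge to $(x,y,T)$.

We claim that in this situation $\ind(T_n)=\ind(T)$ for large $n$. The idempotents
$$
Q_n=T_n^{-1}QT_n=Q+T_n^{-1}[Q,T_n]
$$
converge in norm to $Q_\infty=T^{-1}QT$, because $T_n^{-1}$ converges strongly and $[Q,T]$ is compact. Since $QT_n=T_nQ_n$, the Fredholm index of $QT_nQ$ is that of $Q_n:Q\ell^1\to Q_n\ell^1$. For large $n$ the operator $Q_\infty$ maps $Q_n\ell^1$ bijectively onto $Q_\infty\ell^1$, so this is also the index of $Q_\infty Q_n:Q\ell^1\to Q_\infty\ell^1$. The last operator converges in norm to the restriction of $Q_\infty$, whose index is that of $QTQ$. This proves the claim.

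Now let $\Theta\subset X\times Y$ be the set of pairs which occur in a link of index zero. If $(x,y,T)$ is a link, then so is
$$
(\sigma^kx,\ \tau^jy,\ S^{-j}TS^k),
$$
and its index is $\ind(T)+k-j$. Hence $\Theta$ is invariant under $\sigma\times\tau$, and by Proposition \ref{links} it projects onto both $X$ and $Y$. If $(x,y,T)$ and $(x',y,T')$ have index zero, then (\ref{wind}) applied to $T^{-1}T'$ gives $x=x'$. In the same way $x$ determines $y$. Thus $\Theta$ is the graph of a bijection $\theta:X\to Y$ with $\theta\sigma=\tau\theta$, and $\theta(x)=\tau^{\ind(T)}y$ for every link $(x,y,T)$.

Finally let $x_n\to x$. By Proposition \ref{links} every subsequence has a further subsequence along which there are links $(x_n,y_n,T_n)$ converging to a link $(x,y,T)$. By the claim, $\theta(x_n)=\tau^{\ind(T)}y_n$ for large $n$ in this subsequence, and this converges to $\theta(x)$. So $\theta$ is continuous, and hence a homeomorphism.
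\end{pf}

Neither Theorem \ref{icc} nor Theorem \ref{flip} extends to all torsion-free groups.

\begin{example}\label{z2}\rm
Let $(X_1,\sigma)$ be the Sturmian subshift of $\{0,1\}^\Z$ with irrational slope $\beta$, and let $c(m,x)$ be the cocycle with $c(1,x)=x_0$. For each $m$ it takes at most two values, both within $1$ of $m\beta$. Let $(X_2,\tau)$ be the full shift on two symbols. Define actions $\Sigma$ and $\Sigma'$ of $\Z^2$ on $X_1\times X_2$ by letting $(m,n)$ send $(x,y)$ to
$$
(\sigma^mx,\tau^{n+c(m,x)}y)\qquad\mbox{and}\qquad(\sigma^mx,\tau^ny)
$$
respectively. By the cocycle identity, the map which fixes $C(X_1\times X_2)$ and sends $\delta_{(m,n)}$ to $\sum_l\delta_{(m,n+l)}\chi_{\{c(m,\cdot)=l\}}$ is a homomorphism of $\ell^1(\Sigma)$ into $\ell^1(\Sigma')$, of norm at most $2$. Its inverse is given by the same formula with $n-l$ in place of $n+l$. So the two algebras are isomorphic.

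In $\Sigma'$ every element $(m,0)$ has zero entropy. In $\Sigma$ every $(m,n)\neq0$ has positive entropy, since its iterates shift the second coordinate with non-zero mean speed $n+m\beta$. As $\Sigma'$ is topologically transitive, a virtual conjugacy would have only one index $i$. As $\Z^2$ is abelian, an element of the corresponding subgroup has the same entropy on the clopen piece as on the whole space. Hence the two systems are not virtually conjugate.
\end{example}

We have not classified the algebras $\ell^1(\Sigma)$ for groups which have non-trivial finite conjugacy classes, apart from $\Z$. Section 2 applies to these groups, and the example suggests that changes of time by cocycles with boundedly many values must enter the answer. For non-amenable ICC groups and actions with finite factors, we have also left open which virtual conjugacies give isomorphic, and not merely Morita equivalent, algebras.

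\end{document}
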